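\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem} \newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{\hfill $\Box$ \vspace{2 ex}}
\newcommand{\T}{\mathbb{T}} \newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\mathcal{T}} \newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}} \newcommand{\lt}{\mathfrak{t}}
\DeclareMathOperator{\Prob}{Prob} \DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center} {\Large The Brauer complex of a reductive group:\\
shuffles with cuts, eigenvalues, and adjoint orbits} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} AMS Subject Classifications: 20G40, 20F55, 60C05 \end{center}

\begin{abstract}
A semisimple conjugacy class of a finite group of Lie type determines a class
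of maximal tori, and hence a twisted conjugacy class of the Weyl group. For
split, semisimple, simply connected groups, Fulman and Carter showed that a
random semisimple class gives the same law as Cellini's affine shuffle. All
three hypotheses are removed here. For any connected reductive group and any
Steinberg endomorphism, the law is that of an affine shuffle combined with a
random cut. A closed formula for this law is found. It leads to the
eigenvalues of affine shuffles, with multiplicities, in every representation
of every Weyl group. The analog for adjoint orbits is proved by a
Gessel--Reutenauer bijection valid in all types, and for split groups the
exact set of characteristics in which it holds is determined.
\end{abstract}

\section{Introduction}

In the $q$-shuffle of Bayer and Diaconis \cite{BD}, a deck of $n$ cards is cut
into $q$ packets which are then interleaved at random. Diaconis, McGrath and
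Pitman \cite{DMP} discovered that the cycle lengths of the resulting
permutation have the same joint law as the degrees of the irreducible factors
of a random monic polynomial of degree $n$ over $\F_q$. Their proof rests on a
bijection of Gessel and Reutenauer \cite{GR}.

Fulman \cite{F} found a version of this for every Weyl group $W$, with a proof
supplied by Carter. A semisimple class $c$ of a finite group of Lie type $G^F$
determines a conjugacy class $\Phi(c)$ of $W$, which plays the role of
factorization type. Theorem 1 of \cite{F} says that if $G$ is semisimple,
simply connected and split over $\F_q$, and $c$ is uniform, then $\Phi(c)$ is
distributed as the class of an element drawn from Cellini's affine shuffle
$x_q$ \cite{Ce}. These hypotheses exclude the unitary groups, the Suzuki and
Ree groups, and such split groups as $GL_n$, $PGL_n$ and $SO_n$.

The goal of this article is a statement with no such hypotheses. Theorem
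\ref{main} holds for every connected reductive group and every Steinberg
endomorphism. Twisting multiplies the shuffle by a graph automorphism, and for
the Suzuki and Ree groups it produces square roots of Cellini's shuffles. The
fundamental group of $G$ contributes a random cut. Disconnected centralizers
make two ways of choosing $c$ natural, and both are treated. The common law
is then computed in closed form, and the formula solves Problem 1 of \cite{F},
which asks for the spectrum of $x_k$. Finally we address Problem 4 of
\cite{F}, concerning Lie algebras and the Gessel--Reutenauer bijection.

We describe the closest earlier work. Deriziotis \cite{De} showed that for a
simply connected group the maximal simplices of the Brauer complex parametrize
the semisimple classes. Brunat \cite{Br}, building on Bonnaf\'e \cite{Bo},
located the $F$-stable classes in the Brauer complex for simple groups of any
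isogeny type with a Frobenius map, and counted the symmetric simplices. The
first part of Theorem \ref{main} grows out of these papers and of Carter's
argument. The case $G^F=GL_n(q)$ of the second part is Fulman's theorem on
riffle shuffles followed by a cut \cite{F4}, proved there using the Whitehouse
module. Counting semisimple classes by Moebius inversion over an arrangement
is a well established method; see Lehrer \cite{L}.

For Lie algebras, the comparison with shuffling was posed as Problem 1 of
\cite{F3}, and verified there in types $A$ and $B$ and for the identity class.
Petersen and Tosteson \cite{PT} later expressed the law of $\Phi(c)$, in the
split case and in suitable characteristic, through the cohomology of a
subspace arrangement. Brauner \cite{Bra} identified this cohomology with the
Eulerian representations. Together these offer another route to the split case
of the first part of Theorem \ref{lie}, and Theorem \ref{closed} is a
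multiplicative counterpart of the formula in \cite{PT}. What we add for Lie
algebras is the twisted forms, the exact range of characteristics, and the
bijection.

The paper is organized as follows. Section \ref{groups} defines $\Phi$ in
general and reduces it to a count inside one maximal torus. Section
\ref{shuffles} defines the shuffles and states the main theorem. Section
\ref{examples} gives examples, including a cycle index coming from the unitary
groups. Section \ref{eigen} derives the closed formula and the eigenvalues.
Section \ref{liealg} treats Lie algebras. Section \ref{brauer} proves the main
theorem; it is independent of Sections \ref{examples}--\ref{liealg}.

\section{Algebraic Groups} \label{groups}

Background can be found in \cite{C}, and for reflection groups in \cite{Hu}.
Throughout, $G$ is a connected reductive group over $\overline{\F}_p$ and $F$
is a Steinberg endomorphism, meaning that some power of $F$ is a Frobenius
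map. Fix an $F$-stable maximal torus $T_0$ inside an $F$-stable Borel
subgroup. Let $X$ and $Y$ be its character and cocharacter lattices, let
$R \supseteq R^+ \supseteq \Pi$ be the roots, positive roots and simple roots,
and let $W$ be the Weyl group. Put $V=Y \otimes \R$, $\ell=\dim V$ and
$r=|\Pi|$.

On $V$ one has $F=q\tau$, where $q>1$ is real and $\tau$ has finite order,
normalizes $W$ and preserves the dominant chamber. If $F$ is a Frobenius map,
then $q$ is the size of the field and $\tau$ preserves $Y$ and $R$. The split
case is that of a Frobenius map with $\tau=1$. For $g=w\tau$ in the coset
$W\tau$, put $F_g=wF$. There is a permutation $\alpha \mapsto g\alpha$ of $R$
such that
\begin{equation} \label{roots}
(g\alpha) \circ F_g = q_\alpha \alpha, \qquad
F_g(\alpha^\vee)=q_\alpha (g\alpha)^\vee,
\end{equation}
with each $q_\alpha$ a power of $p$. A {\it class} in $W\tau$ is an orbit of
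$W$ acting by conjugation. If the torus $hT_0h^{-1}$ is $F$-stable and
$h^{-1}F(h)$ has image $w \in W$, the class of $w\tau$ is called its type.

We treat two settings at once. In the first, $c$ is a semisimple conjugacy
class of $G^F$. In the second, $F$ is a Frobenius map and $c$ is a semisimple
$G^F$-orbit in $\g^F$, where $\g={\rm Lie}(G)$. In either case take $s \in c$.
The connected centralizer $C_G^\circ(s)$ is reductive, and its $F$-stable
pairs $T \subseteq B$ of a maximal torus and a Borel subgroup are all conjugate
under $C_G^\circ(s)^F$. Define $\Phi(c)$ to be the type of $T$, and put
\[ a(c)=|(C_G(s)/C_G^\circ(s))^F|. \]

For $t$ in $T_0$ (respectively in $\lt={\rm Lie}(T_0)$), let $R_t$ be the set
of roots which are trivial (respectively zero) at $t$. It is the root system
of $C_G^\circ(t)$; see \cite[Section 3.5]{C} and \cite[Section 3]{St}. Write
$W(R_t)$ for its Weyl group. A {\it marked point} is a pair $(t,P)$ with $P$ a
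positive system of $R_t$. Let $\Tr$ be the set of triples $(t,P,g)$, with
$(t,P)$ a marked point and $g \in W\tau$, such that $F_g(t)=t$ and $gP=P$. The
group $W$ acts on $\Tr$, by conjugation in the last entry. The next lemma
extends Lemma 1 of \cite{F}.

\begin{lemma} \label{triples}
In both settings the classes $c$ are in bijection with the $W$-orbits on
$\Tr$. If $c$ corresponds to $(t,P,g)$, then $\Phi(c)$ is the class of $g$ and
$a(c)$ is the order of the stabilizer of $(t,P,g)$.
\end{lemma}

\begin{proof}
Let $\mathcal{Y}$ be the set of all $(s,T,B)$, where $T$ is a maximal torus of
$G$, $s$ lies in $T$ (respectively ${\rm Lie}(T)$), and $B \supseteq T$ is a
Borel subgroup of $C_G^\circ(s)$. The members with $T=T_0$ are the marked
points. By the conjugacy statement above, $\mathcal{Y}^F/G^F$ is the set of
classes $c$.

Given $y \in \mathcal{Y}^F$, write $y=h \cdot (t,P)$ with $h \in G$. Then
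$h^{-1}F(h)$ normalizes $T_0$. If $w$ is its image in $W$ and $g=w\tau$, the
equation $F(y)=y$ says that $(t,P,g) \in \Tr$. Changing $h$, or moving $y$ in
its $G^F$-orbit, changes this triple by an element of $W$. Every triple arises,
because $h \mapsto h^{-1}F(h)$ is onto by the Lang--Steinberg theorem.

Suppose that $y$ and $y'$ give the same orbit, and choose $h,h'$ giving the
same triple. By the Lang--Steinberg theorem for $F_g$ on $T_0$, we may multiply
$h'$ on the right by an element of $T_0$ so that $h'^{-1}F(h')=h^{-1}F(h)$. Then
$h'h^{-1}$ lies in $G^F$ and carries $y$ to $y'$.

Finally, $C_G^\circ(t)$ is transitive on its pairs $T \subseteq B$, and the
pair given by $(t,P)$ has stabilizer $T_0$ in it. So the stabilizer of $(t,P)$
in $W$ is isomorphic to $C_G(t)/C_G^\circ(t)$. Conjugation by $h$ identifies
this group with $C_G(s)/C_G^\circ(s)$, and the action of $g$ with that of $F$.
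\end{proof}

Let $N(g)$ be the number of marked points fixed by $F_g$. For a class $C$ and
$g \in C$, Lemma \ref{triples} gives
\begin{equation} \label{count}
\sum_{c:\,\Phi(c)=C} \frac{1}{a(c)} = \frac{|C|}{|W|}\,N(g).
\end{equation}
For fixed $t$, the $g$ with $F_g(t)=t$ form a union of cosets of $W(R_t)$, and
$W(R_t)$ is simply transitive on the positive systems of $R_t$. Hence
$\sum_g N(g)$ is the number of pairs $(t,g)$ with $F_g(t)=t$. The total weight
$Z=\sum_c 1/a(c)$ is therefore $\frac{1}{|W|}\sum_g \det(q-g)$ for the group,
and $q^\ell$ for the Lie algebra.

Call the probability measure $c \mapsto 1/(Za(c))$ the {\it balanced} measure.
It gives equal mass to all $F$-stable semisimple classes of the algebraic
group. It is the uniform measure when centralizers are connected, which in the
group setting holds if $[G,G]$ is simply connected \cite[Theorem 3.5.6]{C}.

\section{Shuffles and Cuts} \label{shuffles}

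Let $\T=V/Y$. As in \cite[Section 3.1]{C}, identify $T_0$ with the elements of
$\T$ of order prime to $p$. For $t \in \T$ let $R_t$ be the set of roots taking
integer values on $t$. Some power of $F_g$ is multiplication by a power of
$p$, so all fixed points of $F_g$ on $\T$ lie in $T_0$. Thus $\Tr$ and $N(g)$
are unchanged when $T_0$ is replaced by $\T$. Working in $\T$, we can also allow
$F$ to be multiplication by any integer $k \geq 2$. Then $q=q_\alpha=k$ and
$\tau=1$.

Let $Q \subseteq Y$ be the coroot lattice, $W_a=Q \rtimes W$ and
$\widetilde{W}=Y \rtimes W$. The hyperplanes $\{\alpha=m\}$, for $\alpha \in R$
and $m \in \Z$, cut $V$ into open alcoves, on which $W_a$ is simply transitive.
Let $A$ be the fundamental alcove. Its stabilizer $\Omega$ in $\widetilde{W}$ is
isomorphic to $Y/Q$. Write $\bar{b}$ for the image in $W$ of $b \in \Omega$, and
$\bar{\Omega}$ for the image of $\Omega$. The {\it random cut} is the element
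\[ u=\frac{1}{|\bar{\Omega}|}\sum_{w \in \bar{\Omega}} w \]
of the group algebra. For $GL_n$ and $PGL_n$ the group $\bar{\Omega}$ consists
of the $n$ cyclic shifts, which are the cuts of a deck of cards.

By (\ref{roots}), an affine map $f \in \widetilde{W}F$ sends each of our
hyperplanes onto one of them. So for any alcove $A'$, the set $f(A')$ is a
region of a subarrangement, and
\begin{equation} \label{meets}
\mbox{an alcove which meets $f(A')$ is contained in $f(A')$.}
\end{equation}
Write the linear part of $f$ as $w_fF$, and put
\[ \B=\{f \in \widetilde{W}F: A \subseteq f(A)\}, \qquad \B_0=\B \cap W_aF. \]
The elements $\sigma F$ of $\B_0$ correspond to the alcoves $\sigma^{-1}(A)$
inside $F(A)$. Comparing volumes in $V/V^W$ gives $|\B_0|=q^r$. The sets
$f^{-1}(A)$ for $f \in \B_0$ tile $A$, and are the maximal cells of the Brauer
complex.

The group $\Omega$ acts on $\B$ by conjugation. The centralizers $C_\Omega(f)$
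are finite (see Section \ref{brauer}). Define two probability measures on $W$:
\[ x_F=\frac{1}{q^r}\sum_{f \in \B_0} w_f, \qquad
\hat{x}_F=\frac{\sum_{f \in \B_0}|C_\Omega(f)|\,w_f}{\sum_{f \in \B_0}|C_\Omega(f)|}. \]
The second weights each cell by its number of symmetries in
$(Y/Q)^F \subseteq \Omega$. The coefficient of $w$ in an element $x$ of the
group algebra is written $x(w)$.

Let $\tilde{\Pi}$ consist of $\Pi$ and the lowest root of each component of
$R$. Let $Cdes(w)$ be the set of $\alpha \in \tilde{\Pi}$ with $w\alpha<0$, and
$cd(w)$ its size. For $y \in q\bar{A}$, let $I(y)$ be the set of
$\alpha \in \tilde{\Pi}$ whose wall of $q\bar{A}$ contains $y$.

\begin{lemma} \label{basic}
\begin{enumerate}
\item If $F$ is a Frobenius map or an integer, then
\[ x_F(w)=q^{-r}\,|\{y \in Q \cap q\bar{A}: I(y) \cap Cdes(w)=\emptyset\}|. \]
Thus $x_F$ is Cellini's shuffle $x_q$, normalized as in \cite{F}.
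\item For all $F$ and $m \geq 1$, one has $(x_F\tau)^m=x_{F^m}\tau^m$ and
$(ux_F\tau)^m=ux_{F^m}\tau^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part $F(A)=qA$. The map $f(v)=w(Fv-y)$ lies in $\B$ exactly when
$y+w^{-1}A \subseteq qA$. By (\ref{meets}) this can be tested near $y$. It says
that $y \in q\bar{A}$ and that each $\alpha \in I(y)$ is positive on $w^{-1}A$,
that is, $w\alpha>0$.

For the second part, composition maps $\B_0(F^i) \times \B_0(F^j)$ into
$\B_0(F^{i+j})$. It is injective, since $(ff')^{-1}(A)$ lies in the cell
$f'^{-1}(A)$ and so determines $f'$. By counting it is bijective, and taking
linear parts gives the first identity. For $b \in \Omega$, the set $\B_0b$ lies
in $\B$ and in one coset of $W_a$, so it equals $b'\B_0$ for some
$b' \in \Omega$. Hence $ux_F\tau u=ux_F\tau$, which gives the second identity.
\end{proof}

We can now state the main result.

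\begin{theorem} \label{main}
Let $G$ be any connected reductive group and $F$ any Steinberg endomorphism of
$G$. Let $C$ be a class in $W\tau$.
\begin{enumerate}
\item The semisimple conjugacy classes $c$ of $G^F$ are in bijection with the
$\Omega$-conjugacy classes in $\B$. If $c$ corresponds to $f$, then $\Phi(c)$ is
the class of $w_f\tau$, and $a(c)=|C_\Omega(f)|$.
\item If $c$ is chosen from the balanced measure, then
\[ \Prob(\Phi(c)=C)=\sum_{w:\,w\tau \in C}(ux_F)(w). \]
\item If $c$ is chosen uniformly, then
\[ \Prob(\Phi(c)=C)=\sum_{w:\,w\tau \in C}(u\hat{x}_F)(w). \]
\end{enumerate}
\end{theorem}

If $G$ is semisimple and simply connected then $\Omega=1$, so $u=1$ and
$\hat{x}_F=x_F$. If $G$ is also split, one recovers Theorem 1 of \cite{F}.

The geometric part of the proof is the following proposition. It is proved in
Section \ref{brauer}, and it also holds when $F$ is an integer $k \geq 2$.

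\begin{prop} \label{geom}
There is a bijection from $\B/\Omega$ to $\Tr/W$ which preserves the orders of
stabilizers and sends $f$ to a triple whose last entry is $w_f\tau$.
\end{prop}

\section{Examples} \label{examples}

\begin{enumerate}

\item Let $G$ be simple of adjoint type and $F$ a Frobenius map. Write
$\tilde{\Pi}=\{\alpha_0,\ldots,\alpha_r\}$ and $\sum m_i\alpha_i=0$, with $m_0=1$.
The proof of Lemma \ref{basic}, with $Y$ in place of $Q$, counts the
$f \in \B=\Omega\B_0$ with $w_f=w$. It shows that $|\Omega|q^r(ux_F)(w)$ is the
number of solutions of $\sum m_ia_i=q$ in non-negative integers with $a_i>0$
whenever $\alpha_i \in Cdes(w)$. For $PGL_n$, and so also for $GL_n$, this gives
\begin{equation} \label{cut}
(ux_q)(w)=\frac{1}{nq^{n-1}}\binom{n+q-cd(w)-1}{n-1}.
\end{equation}
By \cite[Section 3]{F4}, this is the chance that a $q$-riffle shuffle followed
by a cut produces $w^{-1}$.

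\item The two measures in Theorem \ref{main} can differ. For $PGL_3(4)$ the
Brauer complex has $16$ triangles, and $w_f$ is even for the ten which point
the same way as $A$. The central triangle is one of these ten, and is the only
one fixed by $\Omega=\Z/3$. So $\Phi(c)$ is the class of $3$-cycles with
probability $\frac{2}{3}\cdot\frac{10}{16}=\frac{5}{12}$ for the balanced measure
and $\frac{2}{3}\cdot\frac{12}{18}=\frac{4}{9}$ for the uniform measure.

\item For the Suzuki and Ree groups, $q^2$ is an odd power of $p$ and
$\tau^2=1$. Lemma \ref{basic} gives $(x_F\tau)^2=x_{q^2}$. Thus $x_F\tau$ is a
square root of Cellini's shuffle, supported on the coset $W\tau$.

\item For the unitary group $U_n(q)$ one has $\tau=-w_0$, where $w_0$ reverses
the deck. The class of $w\tau$ is recorded by the cycle type of $ww_0$.

\end{enumerate}

The last example yields the cycle index of a shuffle combined with a cut and a
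reversal. Let $n_i(w)$ be the number of $i$-cycles of $w$, and put
$O_d=\frac{1}{d}\sum_{e|d}\mu(d/e)(q^e-(-1)^e)$.

\begin{cor}
For every positive integer $q$,
\begin{eqnarray*}
&& 1+\sum_{n \geq 1}\frac{q+1}{n}\,z^n\sum_{w \in S_n}
\binom{n+q-cd(w)-1}{n-1}\prod_i y_i^{n_i(ww_0)}\\
&=& \prod_{d \ {\rm odd}}\left(\frac{1+y_dz^d}{1-y_{2d}z^{2d}}\right)^{O_d}
\prod_{d \ {\rm even}}\left(\frac{1}{1-y_dz^d}\right)^{O_d}.
\end{eqnarray*}
\end{cor}

\begin{proof}
Every coefficient is a polynomial in $q$, so assume that $q$ is a prime power.
The $(q+1)q^{n-1}$ semisimple classes of $U_n(q)$ are the multisets of $n$
elements of $\overline{\F}_p^{\times}$ stable under $\theta \mapsto \theta^{-q}$.
This map has $O_d$ orbits of size $d$. In Lemma \ref{triples}, $P$ linearly
orders each block of equal eigenvalues. Writing $g=-\pi$, the permutation $\pi$
carries each block to the next one in its orbit and reverses the order.

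So an orbit of size $d$ and multiplicity $m$ contributes $m$ cycles of length
$d$ to $\pi$ if $d$ is even. If $d$ is odd, it contributes $\lfloor m/2 \rfloor$
cycles of length $2d$, and one cycle of length $d$ when $m$ is odd. Hence the
right side counts semisimple classes according to $\Phi$. By Theorem \ref{main}
and (\ref{cut}), so does the left side.
\end{proof}

\section{A Closed Formula and the Eigenvalues} \label{eigen}

A {\it layer} is a connected component of $\{t \in \T: R' \subseteq R_t\}$ for
some $R' \subseteq R$. There are finitely many layers. A layer $L$ is a coset of
a subtorus $L^\circ$, whose tangent space we call $V_L$. Let $R_L$ be the set of
roots taking integer values on all of $L$. A {\it flat} of a set of roots is an
intersection of kernels in $V$ of some of them; flats are ordered by reverse
inclusion.

If $F_g(L)=L$, then $R_L$ and $V_L$ are $g$-stable by (\ref{roots}). In this
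case put
\[ \epsilon(g,L)=(-1)^{\dim V^g-\dim V_L^g}\,\mu(V,V_L), \]
where $\mu$ is the Moebius function of the poset of $g$-stable flats of $R_L$.
This number depends only on $g$ and $R_L$.

\begin{theorem} \label{closed}
Let $F$ be a Steinberg endomorphism or an integer $k \geq 2$. For $g \in W\tau$,
\[ N(g)=\sum_{L:\,F_g(L)=L}\epsilon(g,L)\det(q-g\,|\,V_L). \]
In particular, if $g \in C$, both sides of part 2 of Theorem \ref{main} equal
$|C|/(|W|Z)$ times this sum.
\end{theorem}

\begin{proof}
Fix $t$ with $F_g(t)=t$. We count the $g$-stable chambers of $R_t$ by
Zaslavsky's method \cite{Z}. For a $g$-stable flat $E$ of $R_t$, let $\kappa(E)$
be the number of $g$-stable relatively open faces which span $E$. By averaging,
a face is $g$-stable exactly when it meets $V^g$. If it spans $E$, it then meets
$V^g$ in an open cone of dimension $\dim E^g$. The cones coming from faces
inside $E$ partition $E^g$, so Euler's relation gives
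\[ \sum_{E' \subseteq E}(-1)^{\dim E'^g}\kappa(E')=(-1)^{\dim E^g}, \]
the sum being over $g$-stable flats. By Moebius inversion,
\[ \kappa(V)=\sum_E(-1)^{\dim V^g-\dim E^g}\mu(V,E). \]

The map $L \mapsto V_L$ is a bijection from the layers through $t$ to the flats
of $R_t$. Such a layer is $F_g$-stable exactly when $V_L$ is $g$-stable, and the
flats of $R_L$ are the flats of $R_t$ containing $V_L$. So the number of
$g$-stable positive systems of $R_t$ is $\sum\epsilon(g,L)$, summed over the
$F_g$-stable layers through $t$.

Now sum over $t$. If $L$ is $F_g$-stable, then $1-F_g$ maps $L^\circ$ onto itself
with kernel of order $|\det(1-qg\,|\,V_L)|=\det(q-g\,|\,V_L)$. This is therefore
the number of fixed points in $L$. The last assertion follows from
(\ref{count}).
\end{proof}

For instance, in the Suzuki groups only $\T$ and $\{0\}$ can be stable layers.
The three classes in $W\tau$ get probabilities $\frac{1}{2}$ and
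$\frac{1}{4}\pm\frac{\sqrt{2}}{4q}$.

We turn to the spectrum of Cellini's shuffle $x_k$. For riffle shuffles the
corresponding question was answered by Hanlon \cite{H}. For the rest of this
section $Y=Q$, so that $\dim V=r$, and $k \geq 2$ is an integer. Let $M$ be the
least common multiple of the orders in $V/Q$ of the vertices of $A$. Let
$h=\varphi(M)$, where $\varphi$ is Euler's function. For a complex
representation $\rho$ of $W$, put
\[ P_{\rho,k}(z)=\frac{1}{|W|}\sum_{w \in W}\tr\rho(w)
\sum_{L:\,kw(L)=L}\epsilon(w,L)\det(z-w\,|\,V_L). \]
Let $\Gamma_w$ be the torsion subgroup of $Q/(1-w)Q$, let $c_e(w)$ be its number
of cyclic subgroups of order $e$, and put
\[ p_e(z)=\sum_{w \in W}c_e(w)(z-1)^{\dim V^w}. \]
The symbol $[z^j]$ extracts the coefficient of $z^j$. A Dirichlet character
$\psi$ mod $e$ has $\psi(k)=0$ when $\gcd(k,e)>1$.

\begin{theorem} \label{spectrum}
\begin{enumerate}
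\item Every non-zero eigenvalue of $\rho(x_k)$ has the form $\zeta k^{j-r}$ with
$0 \leq j \leq r$ and $\zeta^h=1$. The multiplicity of $\zeta k^{j-r}$ is
\[ \frac{1}{h}\sum_{m=1}^h\zeta^{-m}\,[z^j]P_{\rho,k^m}(z). \]
\item The characteristic polynomial of $x_k$ acting on the group algebra by
left multiplication is
\[ \prod_{e|M}\ \prod_{\psi \bmod e}\ \prod_{j=0}^r
\left(\lambda-\psi(k)k^{j-r}\right)^{[z^j]p_e(z)}. \]
\item The Jordan blocks of $\rho(x_k)$ for non-zero eigenvalues all have size
one. The element $x_k$ is invertible if and only if $\gcd(k,M)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\Omega=1$, so Proposition \ref{geom} shows that
$k^r\sum_{w \in C}x_k(w)=\frac{|C|}{|W|}N(g)$ for $g \in C$. By Theorem
\ref{closed}, $\tr\rho(k^rx_k)=P_{\rho,k}(k)$. Since $x_k^m=x_{k^m}$,
\begin{equation} \label{powers}
\tr\rho(k^rx_k)^m=\sum_{j=0}^r k^{jm}\,[z^j]P_{\rho,k^m}(z) \qquad (m \geq 1).
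\end{equation}
The preimage in $V$ of a layer $L$ is a union of closed faces of alcoves, so it
contains a vertex. Hence the order $e$ of $L$ in $\T/L^\circ$ divides $M$. If
$k^mw(L)=L$ for some $m \geq 1$, then multiplication by $k$ does not lower this
order. So $\gcd(k,e)=1$ and $k^hL=L$. It follows that $P_{\rho,k^m}$ is periodic
in $m \geq 1$ with period $h$.

Fourier inversion now writes (\ref{powers}) as
$\sum_{j,\zeta}n_{j,\zeta}(\zeta k^j)^m$, where $n_{j,\zeta}$ is the expression in
part 1. The sequences $(\lambda^m)_{m \geq 1}$ for distinct non-zero $\lambda$ are
linearly independent, and part 1 follows.

For part 2, the trace of $k^rx_k$ on the group algebra is
$|W|k^rx_k(1)=N(1)$, and $N(1)=\sum_{(k-1)t=0}|W(R_t)|$. Stabilizers in $W_a$ are
generated by reflections \cite[Section 4.8]{Hu}, so $W(R_t)$ is the full
stabilizer of $t$ in $W$. By the Smith normal form of $1-w$, the group $\T^w$ is
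the product of $\Gamma_w$ and a torus of dimension $\dim V^w$. Therefore
\[ N(1)=\sum_w(k-1)^{\dim V^w}\sum_{e|k-1}\varphi(e)c_e(w)
=\sum_e\sum_{\psi \bmod e}\psi(k)\,p_e(k). \]
Since $\T^w$ is a union of layers, each of its components contains the image of
a vertex. So only divisors $e$ of $M$ occur. Replacing $k$ by $k^m$ and arguing
as in part 1 gives the stated multiplicities for the non-zero eigenvalues. The
multiplicity of zero is then correct too, because the exponents sum to
\[ \sum_e\varphi(e)p_e(1)=\sum_{w:\,V^w=0}|\Gamma_w|=\sum_w\det(1-w)=|W|. \]
The last equality holds because no positive exterior power of $V$ has a non-zero
$W$-invariant vector.

For part 3, Lemma \ref{basic} shows that $k^rx_k(w)$ counts the points of $Q$ in
the $k$th dilate of $\bar{A}$ with certain facets removed. By Ehrhart's theorem
\cite[Section 4.6]{Sta}, this is a polynomial in $k$ of degree at most $r$ on
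each residue class mod $M$. Put $y=(k^rx_k)^h$. The residue of $k^{hi}$ mod $M$ is
constant for $i$ at least some $i_0$. So $y^i=\sum_{j=0}^r k^{hji}e_j$ for
$i \geq i_0$, with elements $e_j$ independent of $i$. Hence
$y^{i_0}\prod_{j=0}^r(y-k^{hj})=0$. Thus $k^rx_k$ is annihilated by a polynomial
whose non-zero roots are simple.

By part 2, the multiplicity of zero is the sum of the non-negative numbers
$\varphi(e)p_e(1)$ over the divisors $e$ of $M$ with $\gcd(e,k)>1$. It vanishes if
$\gcd(k,M)=1$. Otherwise some vertex $t$ has order $e$ with $\gcd(e,k)>1$. A
Coxeter element $w$ of $W(R_t)$ has $V^w=0$ and $t \in \T^w \cong \Gamma_w$, so
$p_e(1)>0$.
\end{proof}

\begin{cor}
For $W=S_n$, part 2 of Theorem \ref{spectrum} holds with $M=n$, $r=n-1$ and
\[ p_e(z)=(n-1)!\binom{(z+n-1)/e-1}{n/e-1}. \]
\end{cor}

\begin{proof}
The group $\Gamma_w$ is cyclic, of order the greatest common divisor of the cycle
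lengths of $w$. So $p_e(z)$ is the sum of $(z-1)^{{\rm cycles}(w)-1}$ over the $w$
whose cycle lengths are all divisible by $e$. By the exponential formula this is
$\frac{n!}{z-1}[x^n](1-x^e)^{-(z-1)/e}$, which is the stated polynomial.
\end{proof}

Thus affine shuffles, unlike riffle shuffles, can have non-real eigenvalues. On
the group algebra of $S_5$, each of $\pm i/16$ is an eigenvalue of $x_2$ with
multiplicity $24$.

{\it Problem 1:} The formula in part 1 of Theorem \ref{spectrum} involves signs.
Is there a rule for these multiplicities which is visibly non-negative?

\section{Lie Algebras} \label{liealg}

In this section $F$ is a Frobenius map and $c$ is a semisimple $G^F$-orbit in
$\g^F$. On $\lt=Y \otimes \overline{\F}_p$, the map $F_g$ acts as $g$ on the first
factor and as the $q$th power map on the second.

For a flat $E$ of $R$, let $\nu_E$ be the number of faces of the reflection
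arrangement which span $E$. Let $\chi_E$ be the characteristic polynomial of the
restriction of the arrangement to $E$, so that
$\sum_{E' \subseteq E}\chi_{E'}(z)=z^{\dim E}$. For $J \subseteq \Pi$, let $E(J)$ be
the flat on which $J$ vanishes. The shuffling measure of \cite{F3} is
\[ H_{W,q}(w)=\frac{1}{q^\ell}\sum_{J \subseteq \Pi,\ w(J) \subseteq R^+}
\frac{\chi_{E(J)}(q)}{\nu_{E(J)}}. \]
(In \cite{F3}, $\nu_{E(J)}$ is written as $|N_W(W_J):W_J|$ times the number of
subsets of $\Pi$ conjugate to $J$.) For $S_n$ this is the inverse of the
$q$-riffle shuffle.

Call $p$ {\it regular} for $G$ if every set of roots has the same rank in $X/pX$
as in $X$. Every prime is regular for $GL_n$ and $PGL_n$. If $G$ is semisimple and
$p$ is very good, then $p$ is regular \cite[I.4.3]{SS}, and semisimple elements of
$\g$ have connected centralizers \cite[Theorem 3.14]{St}. In that case the
balanced measure is uniform, so the next theorem shows that the statement in
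Problem 1 of \cite{F3} is always true.

\begin{theorem} \label{lie}
Choose $c$ from the balanced measure.
\begin{enumerate}
\item If $p$ is regular, then for every class $C$ in $W\tau$,
\[ \Prob(\Phi(c)=C)=\sum_{w:\,w\tau \in C}H_{W,q}(w). \]
\item If $G$ is split and $p$ is not regular, then this equality fails for
$C=\{1\}$.
\end{enumerate}
\end{theorem}

The next lemma takes the place of the Brauer complex. It carries over to root
systems the lexicographic ordering used in \cite{GR}. Let $\phi$ be a face, let
$R'$ be the set of roots vanishing on $\phi$, and let $g \in W\tau$. Call a
positive system $\tilde{P}$ of $R$ {\it compatible} with $(\phi,g)$ if it contains
all roots which are positive on $\phi$, and $g(\tilde{P} \cap R') \subseteq \tilde{P}$.

\begin{lemma} \label{lex}
Let $R''=\bigcap_i g^iR'$. The map $\tilde{P} \mapsto \tilde{P} \cap R''$ is a
bijection from the positive systems compatible with $(\phi,g)$ to the $g$-stable
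positive systems of $R''$.
\end{lemma}

\begin{proof}
Let $\tilde{P}$ be compatible. For $\alpha \in R'$, applying the definition to
$\pm\alpha$ shows that $\alpha \in \tilde{P}$ if and only if $g\alpha \in \tilde{P}$.
So $P=\tilde{P} \cap R''$ is $g$-stable. If $\alpha \notin R''$, let $i \geq 0$ be
least with $g^i\alpha \notin R'$. Then $\alpha \in \tilde{P}$ if and only if
$g^i\alpha$ is positive on $\phi$. Thus $P$ determines $\tilde{P}$.

Conversely, let $P$ be a $g$-stable positive system of $R''$. Choose $v \in \phi$,
a vector $\xi$ on which $P$ is positive, and $m \geq 1$ with $g^m=1$. For small
$\delta>0$, the set of roots positive on
\[ v+\delta g^{-1}v+\cdots+\delta^{m-1}g^{-(m-1)}v+\delta^m\xi \]
is a positive system $\tilde{P}$ of $R$. It meets $R''$ in $P$, and outside $R''$ it
obeys the rule just described. That rule and the equation $gP=P$ show that
$\tilde{P}$ is compatible.
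\end{proof}

We now prove Theorem \ref{lie}.

\begin{proof}
Let $D=Y \otimes \F_q$. Fix $m$ with $g^m=1$ for all $g \in W\tau$, and a normal
basis $\theta_i=\theta^{q^i}$ $(i \in \Z/m)$ of $\F_{q^m}$ over $\F_q$. A fixed point
$t$ of $F_g$ lies in $Y \otimes \F_{q^m}$, so $t=\sum d_i \otimes \theta_i$ with
$d_i \in D$. Such a sum is fixed exactly when $d_{i+1}=gd_i$ for all $i$. Hence
$t \mapsto d=d_0$ is a bijection from $\lt^{F_g}$ to $D$, and
\begin{equation} \label{normal}
R_t=\bigcap_i g^iR_d.
\end{equation}

Suppose that $p$ is regular. Then a root in the rational span of $R_d$ also
vanishes on $d$, so $R_d$ is the set of all roots vanishing on some flat $E_d$. For
a flat $E$, the $d$ with $E_d \subseteq E$ form a subspace of $D$ of dimension
$\dim E$. So exactly $\chi_E(q)$ elements $d$ have $E_d=E$.

Let $n(\phi,g)$ be the number of positive systems compatible with $(\phi,g)$. By
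(\ref{normal}) and Lemma \ref{lex}, the number of $g$-stable positive systems of
$R_t$ is $n(\phi,g)$ for any face $\phi$ spanning $E_d$. Averaging over these faces
gives
\[ N(g)=\sum_E\frac{\chi_E(q)}{\nu_E}\sum_{\phi \ {\rm spanning}\ E}n(\phi,g). \]
Sum this over $g \in C$. All $|W|$ positive systems of $R$ contribute equally.
The system $R^+$ is compatible with $(\phi,g)$ exactly when $\phi$ is the face of
the dominant chamber defined by some $J \subseteq \Pi$ and $g(J) \subseteq R^+$.
Write $g=\tau w$. Then $g$ is conjugate to $w\tau$, and $g(J) \subseteq R^+$ means
$w(J) \subseteq R^+$. Therefore
\[ \frac{1}{|W|}\sum_{g \in C}N(g)=q^\ell\sum_{w:\,w\tau \in C}H_{W,q}(w). \]
Part 1 follows from (\ref{count}), since $Z=q^\ell$.

Now let $G$ be split and $p$ arbitrary. By (\ref{count}),
\[ |W|q^\ell\Prob(\Phi(c)=\{1\})=\sum_{d \in D}|W(R_d)|
=\sum_{w \in W}|\{d:w \in W(R_d)\}|. \]
On the other hand, Theorem 1 of \cite{F3} and the Shephard--Todd formula give
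$|W|q^\ell H_{W,q}(1)=\sum_w q^{\dim V^w}$. Each $w$ is a product of reflections in
roots vanishing on $V^w$ \cite[Section 1.12]{Hu}, and these roots have at least
$q^{\dim V^w}$ common zeros in $D$. So $|\{d:w \in W(R_d)\}| \geq q^{\dim V^w}$.

If $p$ is not regular, there are linearly independent roots
$\beta_1,\ldots,\beta_j$ which are dependent mod $p$. The product $w$ of their
reflections has $\dim V^w=\ell-j$, and the $\beta_i$ have at least $q^{\ell-j+1}$
common zeros in $D$. The inequality is strict for this $w$, which proves part 2.
\end{proof}

The same argument gives a bijection. Suppose that $p$ is regular and that
semisimple elements of $\g$ have connected centralizers. Then the stabilizer in
$W$ of $d \in D$ is $W(R_d)$, which fixes $E_d$ pointwise. So one can choose,
$W$-equivariantly, a face $\phi(d)$ spanning $E_d$ for every $d$. Call $d$
{\it dominant} if $\phi(d)$ is a face of the dominant chamber.

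\begin{theorem} \label{bijection}
Under these assumptions, the semisimple $G^F$-orbits $c$ in $\g^F$ are in bijection
with the pairs $(d,w)$ such that $d \in D$ is dominant, $w \in W$, and
$w(R_d \cap R^+) \subseteq R^+$. The class $\Phi(c)$ is that of $w\tau$.
\end{theorem}

\begin{proof}
By (\ref{normal}) and Lemma \ref{lex}, the triples $(t,P,g) \in \Tr$ correspond
$W$-equivariantly to the triples $(d,\tilde{P},g)$ with $\tilde{P}$ compatible with
$(\phi(d),g)$. Each $W$-orbit contains exactly one such triple with
$\tilde{P}=R^+$. Write $g=\tau w$ and apply Lemma \ref{triples}.
\end{proof}

For $GL_n$, let $\phi(d)$ be determined by a linear order on $\F_q$. The pairs
$(d,w)$ then encode words of length $n$, the normal basis turns polynomials into
multisets of primitive necklaces, and Theorem \ref{bijection} becomes the
bijection of \cite{GR}, up to the direction in which words are read.

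{\it Problem 2:} Theorem \ref{lie} rules out $H_{W,q}$ at primes which are not
regular. Is there some other natural shuffle describing $\Phi(c)$ there?

\section{Proof of Theorem \ref{main}: The Brauer Complex} \label{brauer}

As in Carter's proof in \cite{F}, a cell of the Brauer complex is matched with the
fixed point of a contraction. Keeping track of a positive system at that point
makes the matching equivariant, and this allows an arbitrary lattice $Y$ and an
arbitrary $F$. Step 1 proves Proposition \ref{geom}, which with Lemma
\ref{triples} gives part 1 of Theorem \ref{main}. Step 2 gives parts 2 and 3.

\vspace{1ex}

\begin{proof}
{\it Step 1:} Let $\mathcal{S}$ be the set of pairs $(A',f)$, where $A'$ is an
alcove, $f \in \widetilde{W}F$ and $A' \subseteq f(A')$. The group $\widetilde{W}$ acts on
$\mathcal{S}$, by conjugation in the second entry. It is transitive on alcoves with
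stabilizer $\Omega$. So $\mathcal{S}/\widetilde{W}=\B/\Omega$, with the same stabilizers.

Give $V$ an inner product invariant under $W$ and $\tau$. Each $f \in \widetilde{W}F$
multiplies distances by $q>1$, and so has a unique fixed point $v$. Let $t$ be the
image of $v$ in $\T$ and let $g=w_f\tau$. Then $F_g(t)=t$. Conversely, if $F_g(t)=t$
and $v$ is any lift of $t$, then $x \mapsto v+F_g(x-v)$ is the unique element of
$\widetilde{W}F$ with linear part $F_g$ and fixed point $v$.

The hyperplanes through $v$ are indexed by the pairs $\pm\alpha$ in $R_t$. So the
alcoves with $v$ in their closure correspond to the positive systems $P$ of $R_t$.
Near $v$, the alcove $A_P$ agrees with $v+K_P$, where $K_P$ is the open cone on
which $P$ is positive. By (\ref{roots}), $gR_t=R_t$ and $f(v+K_P)=v+K_{gP}$. We claim
that
\[ (A',f) \in \mathcal{S} \quad \Longleftrightarrow \quad
A'=A_P \ \mbox{for some $P$ with $gP=P$.} \]
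If $A' \subseteq f(A')$, then the contraction $f^{-1}$ maps the closure of $A'$ into
itself. So this closure contains $v$, and $A'=A_P$ for some $P$. Looking near $v$
gives $K_P \subseteq K_{gP}$, whence $gP=P$. Conversely, if $gP=P$, then $f(A_P)$ meets
$A_P$ near $v$, and contains it by (\ref{meets}). This proves the claim.

Thus $(A',f) \mapsto (t,P,g)$ maps $\mathcal{S}$ onto $\Tr$, and the fiber over
$(t,P,g)$ is the set of lifts of $t$. The translation subgroup $Y$ is simply
transitive on each fiber, and the map is equivariant for $\widetilde{W} \to W$. Hence
$\mathcal{S}/\widetilde{W}=\Tr/W$, with isomorphic stabilizers. Proposition \ref{geom} and
part 1 follow.

{\it Step 2:} Identify $\Omega$ with $\Lambda=Y/Q$, written additively. The set $\B$ is
the disjoint union of the sets $b\B_0$ for $b \in \Lambda$. Conjugation by $b'$ carries
$b\B_0$ onto $(b+(1-F)b')\B_0$. All eigenvalues of $F$ have absolute value $q>1$. So
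the kernel $\Lambda_1$ and the cokernel of $1-F$ on $\Lambda$ are finite, and
$C_\Omega(f) \subseteq \Lambda_1$.

Let $\eta$ be a conjugation invariant function on $\B$, and put
$\Theta(b)=\sum_{f \in \B_0}\eta(bf)$. Then $\Theta$ is constant on the cosets of
$(1-F)\Lambda$. The $\Omega$-orbits lying over the coset of $b$ correspond to the
$\Lambda_1$-orbits on $b\B_0$, with the same stabilizers. Hence
\begin{equation} \label{average}
\sum_{f \in \B/\Omega}\frac{\eta(f)}{|C_\Omega(f)|}
=\frac{1}{|\Lambda_1|}\sum_{b \in \Lambda/(1-F)\Lambda}\Theta(b).
\end{equation}

For part 2, let $\eta(f)$ be $1$ if $w_f\tau \in C$ and $0$ otherwise. For part 3,
multiply this function by $|C_\Omega(f)|$. By part 1, the left side of (\ref{average})
is then $\Prob(\Phi(c)=C)$ times a constant independent of $C$.

We have $w_{bf}=\bar{b}w_f$, and $C_\Omega(bf)=C_\Omega(f)$ because $\Omega$ is abelian.
So in both cases $\Theta(b)$ depends only on $\bar{b}$. A function on $\Lambda$ which is
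periodic under two subgroups of finite index has the same mean on both quotients.
So the mean of $\Theta$ on $\Lambda/(1-F)\Lambda$ equals its mean on $\bar{\Omega}$. Up to a
constant independent of $C$, the latter is the mass of $\{w:w\tau \in C\}$ under $ux_F$
in the first case and under $u\hat{x}_F$ in the second. Two proportional probability
measures are equal, and the theorem is proved.
\end{proof}

\end{document}
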